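\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Rigidity of embedded interval exchanges]{A short proof of rigidity for two and three interval exchanges embedded in planar piecewise isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ashwin, Goetz, Peres and Rodrigues showed that an \emph{interval exchange transformation} (IET) on few intervals can be embedded into a \emph{piecewise isometry} (PWI) in very few ways. A continuous embedding of a minimal $2$-IET into a $2$-PWI is always trivial, and a $3$-PWI carries at most one non-trivial continuous embedding of a minimal $3$-IET with a given permutation. We give a short proof of both statements. One Fourier computation, which is the same for all the permutations involved, replaces the connecting graph, the case analysis of the isometries and the Rauzy--Veech induction of the original argument.
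\end{abstract}

\maketitle

\section{Introduction}

An \emph{interval exchange transformation} (IET) cuts an interval into finitely many pieces and reassembles them in another order \cite{Ke}. A planar \emph{piecewise isometry} (PWI) moves finitely many pieces of the plane by rigid motions \cite{Go}. Some PWIs have invariant curves on which they act as IETs, and this paper concerns such curves when there are two or three pieces.

To fix notation, let $d\geq2$ and let $\sigma$ be a permutation of $\{1,\dots,d\}$. We always take $\sigma$ to be irreducible, so it preserves no set $\{1,\dots,k\}$ with $1\leq k<d$. Given positive lengths $\mu=(\mu_1,\dots,\mu_d)$, put $x_0=0$, $x_j=\mu_1+\dots+\mu_j$, $L=x_d$, $I=[0,L)$ and $I_j=[x_{j-1},x_j)$. The \emph{$d$-IET} $f=f_{\mu,\sigma}$ is the bijection of $I$ given by
\[
f(x)=x+\tau_j\quad(x\in I_j),\qquad
\tau_j=\sum_{\sigma(k)<\sigma(j)}\mu_k-\sum_{k<j}\mu_k .
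\]
It is \emph{minimal} if all its forward orbits are dense. An orientation preserving \emph{$d$-PWI} $(X,T)$ consists of disjoint convex \emph{atoms} $X_1,\dots,X_d\subset\C$, with union $X$, and a map $T$ that agrees on $X_j$ with
\[
T_j(z)=e^{i\theta_j}z+\lambda_j,\qquad \theta_j\in\R,\ \lambda_j\in\C .
\]

Ashwin and Goetz \cite{AG} found a PWI with uncountably many polygonal invariant curves carrying IETs. Ashwin, Goetz, Peres and Rodrigues \cite{AGPR} then introduced embeddings of IETs into PWIs in general, and called those made of segments or of circular arcs trivial. Peres and Rodrigues \cite{PR} have since constructed non-trivial embeddings for almost every IET of genus at least two, and further polygonal examples appear in \cite{CAR}.

We reprove the central result of \cite{AGPR}, which shows that embeddings are far more restricted when $d\leq3$. It has two parts.
\begin{itemize}
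\item Every continuous embedding of a minimal $2$-IET into a $2$-PWI is trivial \cite[Theorem 3.5]{AGPR}. This is contained in Theorem~\ref{thm:trivial}, which shows that the embedding traces a single segment or arc at constant speed.
\item For each permutation, at most one minimal $3$-IET has a non-trivial continuous embedding into a given $3$-PWI \cite[Theorem 3.7]{AGPR}. This is Theorem~\ref{thm:unique}. Both the IET and the embedding are unique, up to the unavoidable rescaling of $I$.
\end{itemize}

The only earlier proof we know is the one in \cite{AGPR}. It attaches a graph to the permutation, derives from its cycles an equation for the $\theta_j$ and $\lambda_j$, and solves this equation for $d=2$ in four cases. For $d=3$ it takes the permutations separately, and one of them requires both types of a Rauzy--Veech induction extended to PWIs. We work instead with the differential $dh$ of the embedding $h$. This removes the $\lambda_j$ and treats segments and arcs together. It also yields the parametrization required by the definition of triviality, a step left implicit in \cite{AGPR}.

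Our computation adapts the textbook proof that the eigenfunctions of an irrational rotation are exponentials. It is applied to a weak form of the equation $h'\circ f=e^{i\theta_j}h'$, which also underlies the tangent exchange map of \cite{AGPR}; for measurable solutions of equations of this kind see \cite{GP}. For uniqueness we keep two ideas from \cite{AGPR}: the alternative according to whether the angles satisfy \eqref{eq:angles} below, and, when they do not, locating one point of the curve and following its orbit. We complete that argument by the usual device of recovering a rotation from an itinerary. No result from these papers is used in the proofs.

Section~\ref{sec:embeddings} recalls the definition of an embedding and deals with endpoints. Section~\ref{sec:fourier} proves the two theorems, and Section~\ref{sec:conclusions} comments on the scope of the argument.

\section{Continuous and trivial embeddings}\label{sec:embeddings}

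This section sets out the notions we need from \cite{AGPR}. A \emph{continuous embedding} of a $d$-IET $f$ into a $d$-PWI $(X,T)$ is a continuous injection $h:I\to X$ such that
\[
h(I_j)\subset X_j\quad(1\leq j\leq d),\qquad h\circ f=T\circ h .
\]
It is \emph{trivial} if it has the form $z_j+v_jx$ on each $I_j$, or the form $z_j+r_je^{i(a_jx+b_j)}$ on each $I_j$, where $z_j,v_j\in\C$, $r_j>0$ and $a_j,b_j\in\R$.

If $h$ embeds $f_{\mu,\sigma}$ and $t>0$, then $x\mapsto h(x/t)$ embeds $f_{t\mu,\sigma}$ into the same PWI. Uniqueness can therefore only be meant up to this rescaling, which does not affect triviality.

\begin{lemma}\label{lem:closed}
A continuous embedding $h$ extends continuously to $[0,L]$, and
\begin{equation}\label{eq:main}
h(x+\tau_j)=T_j(h(x))\qquad\text{for all }x\in\overline{I_j},\ 1\leq j\leq d .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(k)=d$. By irreducibility $k<d$, so $x_k\in I$. As $x\uparrow x_k$ we have $x+\tau_k\uparrow L$ and $h(x+\tau_k)=T_k(h(x))\to T_k(h(x_k))$. This gives the extension, and \eqref{eq:main} passes from $I_j$ to its closure by continuity.
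\end{proof}

We do not assume that $h$ has bounded variation. For a $C^1$ function $\varphi$ on $[a,b]\subset[0,L]$ we simply define
\[
\int_{[a,b]}\varphi\,dh=\varphi(b)h(b)-\varphi(a)h(a)-\int_a^b\varphi'(x)h(x)\,dx .
\]
This expression is additive over adjacent intervals, is unchanged when a constant is added to $h$, and is continuous in $\varphi$ for the $C^1$ norm.

\section{Fourier coefficients and continuous embeddings of $2,3$-IETs}\label{sec:fourier}

In this section $d\leq3$. There are four irreducible permutations, which we list with their translations and with the interval $J=[L-\tau_1,L]$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(\sigma(1),\dots,\sigma(d)) & (\tau_1,\dots,\tau_d) & J & (p,q)\\ \hline
(2,1) & (\mu_2,\ -\mu_1) & \overline{I_2} & \\
(2,3,1) & (\mu_3,\ \mu_3,\ -\mu_1-\mu_2) & \overline{I_3} & (1,0)\\
(3,1,2) & (\mu_2+\mu_3,\ -\mu_1,\ -\mu_1) & \overline{I_2}\cup\overline{I_3} & (0,1)\\
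(3,2,1) & (\mu_2+\mu_3,\ \mu_3-\mu_1,\ -\mu_1-\mu_2) & \overline{I_2}\cup\overline{I_3} & (1,1)
\end{array}
\]
For $d=3$ the last column records the relation $\tau_2=p\tau_1+q\tau_3$. The behaviour of an embedding depends on whether the angles obey the same relation:
\begin{equation}\label{eq:angles}
\theta_2\equiv p\theta_1+q\theta_3\pmod{2\pi}.
\end{equation}

\begin{theorem}\label{thm:trivial}
Let $h$ be a continuous embedding of a minimal $d$-IET into a $d$-PWI. Assume that $d=2$, or that $d=3$ and \eqref{eq:angles} holds. Then $h'(x)=ce^{i\xi x}$ on $I$ for some $c\in\C\setminus\{0\}$ and $\xi\in\R$. In particular, $h$ is trivial.
\end{theorem}

\begin{proof}
Rescale so that $\tau_1=1$, and thus $J=[L-1,L]$. The orbit of $0$ is dense and lies in $\Z+\tau_d\Z$, so $\tau_d$ is irrational.

For $\eta\in\theta_1+2\pi\Z$ put $m_j(\eta)=e^{i(\theta_j-\eta\tau_j)}$. Then $m_1=1$, and if $d=3$ then \eqref{eq:angles} gives $m_2=m_1^pm_3^q=m_3^q$. By the table,
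\begin{equation}\label{eq:multipliers}
m_j=m_d\ \text{ if }I_j\subset J,\qquad\quad m_j=1\text{ and }\tau_j=1\ \text{ otherwise}.
\end{equation}
The intervals $\overline{I_j}$ tile $[0,L]$, and so do the intervals $\overline{I_j}+\tau_j$. Hence, by \eqref{eq:main},
\[
\sum_j\int_{\overline{I_j}}e^{-i\eta x}\,dh
=\sum_j\int_{\overline{I_j}+\tau_j}e^{-i\eta x}\,dh
=\sum_j m_j(\eta)\int_{\overline{I_j}}e^{-i\eta x}\,dh ,
\]
and \eqref{eq:multipliers} reduces this to
\begin{equation}\label{eq:key}
\bigl(m_d(\eta)-1\bigr)\int_Je^{-i\eta x}\,dh=0 .
\end{equation}
Since $\tau_d$ is irrational, the numbers $m_d(\eta)$, $\eta\in\theta_1+2\pi\Z$, are distinct. So there is $\xi\in\theta_1+2\pi\Z$ such that the integral in \eqref{eq:key} vanishes at $\eta=\xi+2\pi n$ for all integers $n\neq0$. Let $c$ be its value at $\eta=\xi$, let $H$ be the primitive of $ce^{i\xi x}$ with $H(L)=h(L)$, and put $g=h-H$. We show that $g=0$.

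On $J$ this is Fourier inversion. If $\varphi$ is smooth and supported in the interior of $J$, the Fourier series of $\varphi(x)e^{i\xi x}$ gives $\varphi(x)=\sum_na_ne^{-i(\xi+2\pi n)x}$, with convergence in $C^1(J)$. Integrating term by term,
\[
\int_J\varphi\,dh=ca_0=c\int_J\varphi(x)e^{i\xi x}\,dx=\int_J\varphi\,dH .
\]
Thus the continuous function $g$ has weak derivative zero inside $J$, and $g=g(L)=0$ on $J$.

The intervals $\overline{I_j}$ not contained in $J$ tile $[0,L-1]$. On each of them $h(x+1)-e^{i\xi}h(x)$ is constant, by \eqref{eq:main} and \eqref{eq:multipliers}, while $H(x+1)-e^{i\xi}H(x)$ has derivative zero. So the continuous function $g(x+1)-e^{i\xi}g(x)$ is constant on $[0,L-1]$, and its value at $L-1$ is $0$. Every point of $[0,L]$ reaches $J$ by unit steps, so $g=0$ everywhere.

Finally $c\neq0$ because $h$ is injective. For some $z\in\C$ we therefore have $h(x)=z+cx$ if $\xi=0$, and $h(x)=z+\frac{c}{i\xi}e^{i\xi x}$ otherwise. Both are trivial.
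\end{proof}

When \eqref{eq:angles} fails, the PWI determines one point of the curve, and the orbit of that point determines the rest.

\begin{theorem}\label{thm:unique}
Let $h$ and $\tilde h$ be continuous embeddings of minimal $3$-IETs $f=f_{\mu,\sigma}$ and $\tilde f=f_{\tilde\mu,\sigma}$ into the same $3$-PWI $(X,T)$. If $h$ is non-trivial, then there is $t>0$ such that $\tilde\mu=t\mu$ and $\tilde h(tx)=h(x)$ for all $x\in I$.
\end{theorem}

\begin{proof}
Rescale so that $\tau_1=\tilde\tau_1=1$. Put $s=x_1$ if $p=1$ and $s=x_2$ if $p=0$, and define $\tilde s$ likewise. By \eqref{eq:main},
\[
T_2(h(s))=h(s+\tau_2)=h(s+p\tau_1+q\tau_3)=T_3^qT_1^p(h(s)).
\]
Here we used that $s\in\overline{I_2}$, that $s\in\overline{I_1}$ if $p=1$, and that $s+p\tau_1\in\{x_2,L\}\subset\overline{I_3}$ if $q=1$. By Theorem~\ref{thm:trivial}, \eqref{eq:angles} fails. The maps $T_2$ and $T_3^qT_1^p$ thus have different linear parts and agree at only one point. The same equation holds for $\tilde h(\tilde s)$, so $h(s)=\tilde h(\tilde s)$. Applying $T^n$ gives
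\begin{equation}\label{eq:orbit}
h(f^n(s))=\tilde h(\tilde f^n(\tilde s)),\qquad n\geq0 .
\end{equation}

As the atoms are disjoint, $f^n(s)\in I_j$ if and only if $\tilde f^n(\tilde s)\in\tilde I_j$. Put $u_n=f^n(s)-\tilde f^n(\tilde s)$ and $\delta=\tau_3-\tilde\tau_3$. Then $u_{n+1}-u_n$ equals $0$, $q\delta$ or $\delta$, according as $f^n(s)$ lies in $I_1$, $I_2$ or $I_3$. The last case occurs infinitely often and $(u_n)$ is bounded, so $\delta=0$ and $u_n=u_0$ for all $n$. Both orbits are dense and so have infimum $0$, which forces $u_0=0$.

The two orbits therefore coincide. By density and \eqref{eq:orbit} we get $I=\tilde I$ and $h=\tilde h$. Finally $I_j=h^{-1}(X_j)=\tilde I_j$, so $\mu=\tilde\mu$.
\end{proof}

\section{Remarks and conclusions}\label{sec:conclusions}

Condition \eqref{eq:angles} is necessary as well as sufficient for an embedding of a minimal $3$-IET to have the form in Theorem~\ref{thm:trivial}. Indeed, if $h'(x)=ce^{i\xi x}$ with $c\neq0$, then differentiating \eqref{eq:main} gives $\theta_j\equiv\xi\tau_j\pmod{2\pi}$ for every $j$, and \eqref{eq:angles} follows.

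The proofs also use less than the definitions provide.
\begin{itemize}
\item Convexity of the atoms plays no role, and injectivity serves only to exclude constant maps. Both theorems therefore hold for non-constant curves with self-intersections.
\item The $\theta_j$ may be complex, so that the $T_j$ are similarities. The proof of Theorem~\ref{thm:trivial} then gives a complex $\xi$. Both theorems persist once the resulting arcs of logarithmic spirals are counted as trivial.
\end{itemize}

The necessary conditions for general $d$ in \cite[Theorems 3.4 and 4.1]{AGPR} are not needed here, and we have not revisited them. Our argument relies on \eqref{eq:multipliers}, which comes from the fact that two of the translations generate all the others. This fails for typical IETs of higher genus, where non-trivial embeddings do exist \cite{PR}.

\end{document}
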